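\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tf}{\textsc{f}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ga}{\alpha}
\newcommand{\ba}{\bar\alpha}
\newcommand{\gb}{\beta}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}

\title[A short proof for the $\gamma$-stable pinning model]{Disorder relevance without coarse graining:\\
a short proof for the pinning model with $\gamma$-stable environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a renewal with tail exponent $\ga>0$, pinned by an IID environment with tail exponent $\gamma\in(1,2)$.
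Lacoin and Sohier proved that weak disorder is irrelevant for $\ga<1-\gamma^{-1}$, and that for $\ga>1-\gamma^{-1}$ it shifts the critical point by an explicit power of its intensity.
We give a short proof of these results, with no coarse graining and no change of measure.
The lower bound on the shift is obtained by averaging over everything except the positions of the large values of the environment.
Irrelevance and the upper bound on the shift both follow from one linear recursion.
As a by-product, we determine the shift up to a constant factor when $\ga\ne1$.
\end{abstract}
\maketitle

\section{Introduction}

A small density of impurities may leave a phase transition essentially unchanged, or it may modify its location and its exponents. One speaks of irrelevant disorder in the first case and of relevant disorder in the second. Harris \cite{Harris} proposed to tell the two cases apart by looking at the specific heat of the pure system.

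\medskip

The pinning of a renewal process is a convenient test for this prediction, since its pure critical behavior is explicit and can be tuned through the tail exponent $\ga$ of the renewal. When the contact weights have finite variance, the picture put forward in \cite{DHV} is established: disorder is irrelevant for $\ga<1/2$ \cite{A,Lmart,Trep} and relevant for $\ga\ge1/2$ \cite{AZ,DGLT,GLT,GT}.

\medskip

Lacoin and Sohier \cite{LS} discovered that the threshold moves to $1-\gamma^{-1}$ when the weights have tail exponent $\gamma\in(1,2)$. The marginal case was then treated by Lacoin \cite{Lmarg}, and weak disorder scaling limits were recently obtained by Gomez \cite{Gomez}. In \cite{LS} each side of the threshold requires its own coarse graining and its own change of measure, and \cite{Lmarg} uses a refinement of these tools.

\medskip

The purpose of this paper is to prove the two main theorems of \cite{LS}, in full, by elementary means. From the literature we take only the basic properties of the free energy and the asymptotics of the renewal function.

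\section{Model and results}

\subsection{Setup}

Let $\tau=(\tau_k)_{k\ge0}$, with law $\bP$, be a renewal process with $\tau_0=0$ and increments in $\{1,2,\dots\}$. We suppose that, for some $\ga>0$ and $C_K>0$,
\begin{equation}\label{Kt}
K(n):=\bP[\tau_1=n]\stackrel{n\to\infty}{\sim}C_K\,n^{-(1+\ga)},\qquad \sum_{n\ge1}K(n)=1 .
\end{equation}
We identify $\tau$ with its range, and write $\delta_n:=\ind_{\{n\in\tau\}}$ and $\ba:=\min(\ga,1)$.
The environment is an IID sequence $(\go_n)_{n\ge1}$, with law $\bbP$, which satisfies
\begin{equation}\label{centered}
\go_1\ge-1,\qquad \bbE[\go_1]=0,
\end{equation}
and, for some $\gamma\in(1,2)$ and $C_\bbP>0$,
\begin{equation}\label{tail}
\bbP[\go_1\ge x]\stackrel{x\to\infty}{\sim}C_\bbP\,x^{-\gamma}.
\end{equation}
For $\gb\in[0,1)$ and $h\in\bbR$, the partition function is
\begin{equation}
Z_{N,h}=Z^{\gb,\go}_{N,h}:=\bE\Big[\delta_N\prod_{n\in\tau\cap[1,N]}e^h(1+\gb\go_n)\Big],\qquad Z_{0,h}=1 .
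\end{equation}
We let $\|\cdot\|_p$ be the norm of $L^p(\bbP)$. For a function $f$ of the environment we write $f^{(j)}:=f(\go_{j+1},\go_{j+2},\dots)$. The positive constants $c,C$ may change from line to line, and never depend on $\gb$, $h$ or $N$.

\subsection{Free energy and annealed bound}

The following facts are standard, see \cite[Theorem 2.1, Theorem 4.1 and Proposition 4.2]{G}; they do not require \eqref{tail}. The limit
\[
\tf(\gb,h):=\lim_{N\to\infty}\frac1N\log Z_{N,h}
\]
exists almost surely and in $L^1$. It is deterministic, non-negative and non-decreasing in $h$. By super-additivity,
\begin{equation}\label{superadd}
\tf(\gb,h)\ge\frac1N\,\bbE[\log Z_{N,h}]\quad\text{for all }N\ge1.
\end{equation}
The critical point is $h_c(\gb):=\inf\{h:\tf(\gb,h)>0\}$. For the pure model $h_c(0)=0$, and
\begin{equation}\label{pure}
\tf(0,h)\stackrel{h\to0+}{\sim}c\,h^{1/\ga}\quad\text{if }\ga<1.
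\end{equation}
Finally, Jensen's inequality gives
\begin{equation}\label{annealed}
\tf(\gb,h)\le\tf(0,h),\quad\text{and hence}\quad h_c(\gb)\ge0 .
\end{equation}

\subsection{Results}

We assume \eqref{Kt}--\eqref{tail}. The first two statements are the main results of \cite{LS}.

\begin{theorem}\label{th:irr}
If $\ga<1-\gamma^{-1}$, one can find $\gb_0>0$ such that every $\gb\in(0,\gb_0)$ satisfies
\[
h_c(\gb)=0\qquad\text{and}\qquad\lim_{h\to0+}\frac{\log\tf(\gb,h)}{\log h}=\frac1\ga .
\]
\end{theorem}

\begin{theorem}\label{th:rel}
If $\ga>1-\gamma^{-1}$, then $h_c(\gb)>0$ for every $\gb\in(0,1)$, and
\[
\lim_{\gb\to0+}\frac{\log h_c(\gb)}{\log\gb}=\nu:=\frac{\ba\gamma}{1-\gamma(1-\ba)} .
\]
In particular the limit is $\gamma$ when $\ga\ge1$.
\end{theorem}

The upper and lower bounds of \cite{LS} differ by unbounded factors. With a little more work, which is not needed for the two theorems above, our method removes this gap when $\ga\ne1$.

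\begin{theorem}\label{th:sharp}
\textup{(i)} If $\ga<1-\gamma^{-1}$ and $\gb\in(0,\gb_0)$, then $\tf(\gb,h)\ge c\,\tf(0,h)$ for all small $h>0$.

\noindent\textup{(ii)} If $\ga>1-\gamma^{-1}$ and $\ga\ne1$, then $c\gb^\nu\le h_c(\gb)\le C\gb^\nu$ for all small $\gb>0$.
\end{theorem}

\subsection{About the proofs}

\subsubsection{Localization}

As in \cite{Lmart,LS}, we show that a partition function at $h=0$ is close to its mean, and deduce that trajectories with many contacts carry a good part of its weight. In \cite{LS} the moment bound behind this comes from size-biasing, coarse graining and a change of measure, and the upper bound on the shift is then proved by three different arguments according to the value of $\ga$. Here one recursion for $\sum_{n\le N}Z_{n,0}$ gives a criterion, Proposition \ref{prop:loc}, which covers all cases.

The recursion is estimated with the inequality of von Bahr and Esseen \cite{vBE}. This use of martingale inequalities is not new. It is classical for branching random walks \cite{Biggins}, and closely related $L^p$ bounds for heavy-tailed chaos expansions appear in \cite{BCL} and, in a setting which includes pinning, in \cite{Gomez}.

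\subsubsection{Delocalization}

This is the main new point. Fix a large threshold $T$, and average over the environment conditionally on the set of sites where $\go_n\ge T$. These sites have density $\rho\approx T^{-\gamma}$. Since $\go$ is centered, all the other sites become repulsive, with strength $\gep\approx\gb T^{1-\gamma}$. The renewal can afford about $1/\gep$ repulsive contacts, which take it over a distance of about $\gep^{-1/\ba}$. One thus expects delocalization if $\gep^{-1/\ba}\ll1/\rho$, and this holds for large $T$ exactly when $\ga>1-\gamma^{-1}$.

To prove it, we sum over the repulsive contacts exactly. This leaves a pinning model with a new inter-arrival kernel, for which the plain fractional moment bound of Toninelli \cite{Tfrac}, originally a tool for strong disorder, is sufficient. We need neither the finite volume criterion of \cite{DGLT} nor any local estimate on the renewal: only a moment of $\tau_1$ is used.

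The insight that the large values of $\go$ cause the shift is due to \cite{LS}, where these values are penalized by a change of measure. Expanding the contact weights in order to change the kernel is a familiar device, see e.g.\ \cite{BS}, and a diluted pinning model was studied by renormalization in \cite{BCT}.

\subsection{Organization of the paper}

Section \ref{sec:tools} contains two classical estimates. Theorem \ref{th:irr} is proved in Section \ref{sec:irr}, and the two halves of Theorem \ref{th:rel} in Sections \ref{sec:upper} and \ref{sec:rel}. Section \ref{sec:sharp} is a complement, devoted to Theorem \ref{th:sharp}.

\section{Two technical tools}\label{sec:tools}

\subsection{The renewal function}

Set $u(n):=\bP[n\in\tau]$ and $U_N:=\sum_{n=0}^Nu(n)$. Doney's theorem \cite[Theorem B]{Doney} states that, under \eqref{Kt},
\begin{equation}\label{doney}
u(n)\stackrel{n\to\infty}{\sim}c\,n^{\ga-1}\quad\text{if }\ga<1 .
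\end{equation}
For every $\ga>0$ and $n\geq 1$ we have
\begin{equation}\label{renewal}
u(n)\le Cn^{\ba-1},\qquad\text{and}\qquad \lim_{N\to\infty}\frac{U_N}{N^s\log N}=\infty\quad\text{for all }s\in(0,\ba).
\end{equation}
The first bound follows from \eqref{doney} if $\ga<1$, and is trivial otherwise. For the second, take $t\in(s,\ba)$. Since $\bE[\tau_k^t]\le k\bE[\tau_1^t]<\infty$, Markov's inequality gives $\bP[\tau_k\le N]\ge1/2$ for $k\le cN^t$. Hence $U_N=\sum_{k\ge0}\bP[\tau_k\le N]\ge cN^t/2$.

\subsection{A martingale inequality}

\begin{lemma}[\cite{vBE}]\label{lem:vbe}
If $p\in(1,2]$ and $D_1,\dots,D_m$ are martingale differences in $L^p$, then $\|\sum_jD_j\|_p^p\le2\sum_j\|D_j\|_p^p$.
\end{lemma}

\begin{proof}
The function $f(x)=|x|^p$ satisfies $|f'(x+y)-f'(x)|\le2p|y|^{p-1}$, so that $f(x+y)\le f(x)+f'(x)y+2|y|^p$. Take $x=D_1+\dots+D_{j-1}$ and $y=D_j$. The middle term has mean zero, and the claim follows by induction.
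\end{proof}

\section{Disorder irrelevance: proof of Theorem \ref{th:irr}}\label{sec:irr}

\subsection{A criterion for localization}

The next result holds for any IID environment satisfying \eqref{centered}.

\begin{proposition}\label{prop:loc}
There are constants $C$ and $N_0$, depending only on $K$, with the following property. If $\gb\in(0,1/2]$, $N\ge N_0$ and $p\in(1,2]$ satisfy
\begin{equation}\label{small}
2\gb^p\,\|\go_1\|_p^p\sum_{n=1}^Nu(n)^p\le9^{-p},
\end{equation}
then for all $h\ge0$
\begin{equation}\label{loc}
\tf(\gb,h)\ge\frac{hU_N-C\log N}{32N}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:irr}]
As $\ga<1-\gamma^{-1}$, we can pick $p\in(\frac1{1-\ga},\gamma)$. Then $\|\go_1\|_p$ and $\sum_nu(n)^p$ are both finite. Hence there is $\gb_0\in(0,1/2]$ such that \eqref{small} holds for all $\gb<\gb_0$ and all $N$. Given $s\in(0,\ga)$, take $N=\lceil h^{-1/s}\rceil$, so that $h\ge N^{-s}$. By \eqref{renewal} and \eqref{loc}, for all small $h>0$,
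\[
\tf(\gb,h)\ge1/N\ge h^{1/s}/2 .
\]
We let $s\uparrow\ga$, and use \eqref{pure} and \eqref{annealed} for the opposite bounds.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}

We work with
\[
S_{m,h}:=\sum_{n=0}^mZ_{n,h},\qquad S_m:=S_{m,0}.
\]

\noindent\emph{Step 1: $S_N$ is close to its mean $U_N$.}
Apply the identity $\prod_{i=1}^n(1+x_i)=1+\sum_{j=1}^nx_j\prod_{i=j+1}^n(1+x_i)$ with $x_i=\gb\go_i\delta_i$. The renewal property gives $Z_{n,0}=u(n)+\sum_{j=1}^n\gb u(j)\go_jZ^{(j)}_{n-j,0}$, and summing over $n\le m$,
\begin{equation}\label{recursion}
S_m-U_m=\sum_{j=1}^m\gb\,u(j)\,\go_j\,S^{(j)}_{m-j}.
\end{equation}
The variable $S^{(j)}_{m-j}$ depends only on $\go_{j+1},\dots,\go_m$. Read from $j=m$ down to $j=1$, the terms of the sum are therefore martingale differences. Let $\Delta:=\max_{0\le m\le N}\|S_m-U_m\|_p$. It is finite, because $S_m$ is a multilinear polynomial in independent $L^p$ variables. For $j\le m\le N$, independence gives $\|\go_jS^{(j)}_{m-j}\|_p\le\|\go_1\|_p(U_N+\Delta)$. By Lemma \ref{lem:vbe} and \eqref{small} we get $\Delta\le(U_N+\Delta)/9$, that is $\Delta\le U_N/8$. In particular
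\begin{equation}\label{conc}
\bbE|S_N-U_N|\le U_N/8 .
\end{equation}

\medskip

\noindent\emph{Step 2: the gain due to $h$.}
Sorting trajectories by their number of jumps, we have
\[
S_{N,h}=\sum_{k\ge0}e^{hk}Y_k,\qquad Y_k:=\bE\Big[\ind_{\{\tau_k\le N\}}\prod_{i=1}^k(1+\gb\go_{\tau_i})\Big].
\]
Let $X$ be the sum of the $Y_k$ with $k+1>U_N/8$. The difference $S_N-X$ consists of at most $U_N/8$ non-negative terms, each of mean at most one. With \eqref{conc}, this shows that
\begin{equation}\label{X}
\bbE|X-U_N|\le U_N/4\qquad\text{and}\qquad e^hS_{N,h}\ge e^{hU_N/8}X .
\end{equation}
By Markov's inequality, $X\ge U_N/2\ge1$ with probability at least $1/2$, provided $N_0$ is large. Since $e^hS_{N,h}\ge Z_{0,h}=1$ in any case, we obtain
\[
\bbE[\log(e^hS_{N,h})]\ge hU_N/16 .
\]
Finally, keeping only the trajectories whose last jump starts in $[0,N]$,
\[
Z_{2N,h}\ge e^h(1+\gb\go_{2N})\sum_{n=0}^NZ_{n,h}K(2N-n)\ge cN^{-(1+\ga)}e^hS_{N,h}.
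\]
The bound \eqref{loc} now follows from \eqref{superadd} at size $2N$. \qed

\section{Upper bound on the critical point shift}\label{sec:upper}

The same criterion gives one half of Theorem \ref{th:rel}.

\begin{proposition}\label{prop:upper}
Let $\ga>1-\gamma^{-1}$, $p\in(1,\gamma)$ and $s\in(0,\ba)$. There is $C$ such that, for all small $\gb>0$,
\[
h_c(\gb)\le C\gb^{\frac{sp}{1-p(1-\ba)}} .
\]
\end{proposition}

\begin{proof}
The number $d:=1-p(1-\ba)$ is positive, and $\sum_{n=1}^Nu(n)^p\le CN^d$ by \eqref{renewal}. Thus \eqref{small} holds for $N=\lfloor c\gb^{-p/d}\rfloor$ with $c$ small. For small $\gb$, \eqref{loc} and \eqref{renewal} give $h_c(\gb)\le C(\log N)/U_N\le N^{-s}$.
\end{proof}

\section{Disorder relevance}\label{sec:rel}

\subsection{A criterion for delocalization}

The other half is the following bound.

\begin{proposition}\label{prop:lower}
Let $1-\gamma^{-1}<s<\ba$. There is $c>0$ such that, for all $\gb\in(0,1)$,
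\[
h_c(\gb)\ge c\,\gb^{\frac{s\gamma}{1-\gamma(1-s)}} .
\]
\end{proposition}

The exponents in Propositions \ref{prop:upper} and \ref{prop:lower} both tend to $\nu$ as $s\uparrow\ba$ and $p\uparrow\gamma$, so that these two propositions imply Theorem \ref{th:rel}.

\medskip

Given $\gb\in(0,1)$ and a threshold $T\ge1$, set
\[
\rho:=\bbP[\go_1\ge T]\in(0,1),\qquad \gep:=-\gb\,\bbE[\go_1\,|\,\go_1<T].
\]
By \eqref{centered} we have $\gep\le\gb<1$ and
\begin{equation}\label{eps}
\gep=\frac{\gb\,\bbE[\go_1\ind_{\{\go_1\ge T\}}]}{1-\rho}\ge\gb T\rho .
\end{equation}

\begin{lemma}\label{lem:deloc}
If, for some $s\in(0,1]$,
\begin{equation}\label{crit}
\bE\big[(1+5^{1/s}\rho\,\tau_1)^s\big]\le1+\gep/4,
\end{equation}
then $h_c(\gb)\ge\gep/4$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The left-hand side of \eqref{crit} is at most $1+5\rho^s\bE[\tau_1^s]$, and $\bE[\tau_1^s]$ is finite. By \eqref{eps}, condition \eqref{crit} thus holds as soon as
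\begin{equation}\label{choice}
\gb T\rho\ge20\,\bE[\tau_1^s]\,\rho^s .
\end{equation}
By \eqref{tail}, $\rho\ge cT^{-\gamma}$ uniformly in $T\ge1$. As $1-\gamma(1-s)>0$, we can satisfy \eqref{choice} by choosing $T^{1-\gamma(1-s)}=A/\gb$ with a large constant $A$. Then Lemma \ref{lem:deloc} gives $h_c(\gb)\ge\gep/4\ge5\rho^s\ge cT^{-s\gamma}$, which is the claim.
\end{proof}

\subsection{Proof of Lemma \ref{lem:deloc}}

Fix $h:=\gep/4$ and $\theta:=2/(2+s)$, and let
\[
\cZ:=\sum_{N\ge0}Z_{N,h}=\sum_{k\ge0}e^{hk}\,\bE\Big[\prod_{i=1}^k(1+\gb\go_{\tau_i})\Big].
\]
It is enough to prove that $\bbE[\cZ^\theta]<\infty$. Indeed the sequence $(Z_{N,h})_N$ is then almost surely bounded, and $\tf(\gb,h)=0$.

\medskip

\noindent\emph{Step 1: partial averaging.}
Let $\sigma_n:=\ind_{\{\go_n\ge T\}}$. Given $\sigma=(\sigma_n)_{n\ge1}$ the $\go_n$ are still independent, and by \eqref{eps}
\[
\bbE[1+\gb\go_n\,|\,\sigma]=(1-\gep)+\gep\,\frac{\sigma_n}\rho .
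\]
Therefore
\[
\bbE[\cZ\,|\,\sigma]=\sum_{k\ge0}e^{hk}\,\bE\Big[\prod_{i=1}^k\Big((1-\gep)+\gep\,\frac{\sigma_{\tau_i}}\rho\Big)\Big].
\]
Expand the product, and call $n_1<\dots<n_r$ the renewal points at which the second summand is chosen. We sum over the number of jumps leading from each of these points to the next, and over the number of jumps after the last one. All terms being non-negative, we get
\begin{equation}\label{resum}
\bbE[\cZ\,|\,\sigma]=R\sum_{r\ge0}\ \sum_{0=n_0<n_1<\dots<n_r}\ \prod_{j=1}^rQ(n_j-n_{j-1})\frac{\sigma_{n_j}}\rho ,
\end{equation}
where
\[
Q(n):=\sum_{k\ge1}\gep(1-\gep)^{k-1}e^{hk}\,\bP[\tau_k=n],\qquad R:=\sum_{k\ge0}(1-\gep)^ke^{hk}<\infty .
\]
Now use the conditional Jensen inequality, the bound $(\sum a_i)^\theta\le\sum a_i^\theta$ in \eqref{resum}, and $\bbE[(\sigma_n/\rho)^\theta]=\rho^{1-\theta}$. This gives
\begin{equation}\label{geom}
\bbE[\cZ^\theta]\le\bbE\big[\bbE[\cZ\,|\,\sigma]^\theta\big]\le R^\theta\sum_{r\ge0}\Big(\rho^{1-\theta}\sum_{n\ge1}Q(n)^\theta\Big)^r .
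\end{equation}

\medskip

\noindent\emph{Step 2: the geometric series converges.}
Let $x:=5^{1/s}\rho$ and $w(n):=(1+xn)^s$. Since $w(m+n)\le w(m)w(n)$, assumption \eqref{crit} implies $\bE[w(\tau_k)]\le e^{\gep k/4}$. Hence
\[
\sum_{n\ge1}Q(n)w(n)\le\sum_{k\ge1}\gep(1-\gep)^{k-1}e^{\gep k/2}=\frac{\gep}{e^{-\gep/2}-1+\gep}\le2 .
\]
Our choice of $\theta$ gives $w(n)^{-\theta/(1-\theta)}=(1+xn)^{-2}$, and the sum of these numbers over $n\ge1$ is at most $1/x$. By H\"older's inequality,
\[
\rho^{1-\theta}\sum_{n\ge1}Q(n)^\theta
\le\Big(\sum_{n\ge1}Q(n)w(n)\Big)^\theta\Big(\frac\rho x\Big)^{1-\theta}
\le2^\theta\,5^{-\frac{1-\theta}s}=\Big(\frac45\Big)^{\frac1{2+s}}<1 .
\]
So the right-hand side of \eqref{geom} is finite. This proves the lemma, and completes the proof of Theorem \ref{th:rel}. \qed

\section{Matching bounds: proof of Theorem \ref{th:sharp}}\label{sec:sharp}

\subsection{The lower bound on the shift}

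If $\ga>1$, then $\bE[\tau_1]<\infty$ and the proof of Proposition \ref{prop:lower} applies with $s=1$. If $\ga<1$, we use Lemma \ref{lem:deloc} with $s=\ga/2$. From $(1+y)^s\le1+\min(y,y^s)$ and \eqref{Kt} we get, for all $x>0$,
\[
\bE[(1+x\tau_1)^s]-1\le Cx\sum_{1\le n\le1/x}n^{-\ga}+Cx^s\sum_{n>1/x}n^{s-1-\ga}\le Cx^\ga .
\]
Thus \eqref{crit} holds as soon as $\gb T\rho\ge C\rho^\ga$. Choosing $T^{1-\gamma(1-\ga)}=A/\gb$ with $A$ large, we conclude as before that $h_c(\gb)\ge cT^{-\ga\gamma}\ge c\gb^\nu$.

\subsection{The lower bound on the free energy}

The logarithm in \eqref{loc} is the cost of returning to a prescribed point. It disappears if we sum over the landing point and skip the unfavorable blocks, in the spirit of the rare stretch strategy of \cite{GT}.

\begin{lemma}\label{lem:nolog}
If $\ga<1$, Proposition \ref{prop:loc} holds with \eqref{loc} replaced by $\tf(\gb,h)\ge(hU_N-C)/(48N)$.
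\end{lemma}

By \eqref{doney} we have $U_N\ge cN^\ga$. Part (i) of the theorem therefore follows from \eqref{pure} and the lemma with $N=\lceil Ah^{-1/\ga}\rceil$, where $A$ is a large constant.

\begin{proof}[Proof of Lemma \ref{lem:nolog}]
For $j\ge1$ let $I_j:=\{3jN+1,\dots,3jN+N\}$. With $X$ as in \eqref{X}, call $j$ good if $\sum_{a\in I_j}X^{(a)}\ge NU_N/2$. These events depend on disjoint parts of the environment, and by \eqref{X} and Markov's inequality they have a common probability $q\ge1/2$. Let $j_1<j_2<\dots$ be the good indices, and $j_0:=0$. The gaps $g_i:=j_i-j_{i-1}$ are IID with mean $1/q\le2$.

Consider the trajectories which start at $b_0=0$ and, for $i=1,\dots,r$, jump from $b_{i-1}$ directly to some $a_i\in I_{j_i}$ and then move freely up to some $b_i\in[a_i,a_i+N]$. They end with one jump from $b_r$ to $M_r:=3(j_r+1)N$. Such a trajectory determines the $a_i$ and the $b_i$. Moreover $N\le a_i-b_{i-1}\le4g_iN$ and $N\le M_r-b_r\le3N$. Using \eqref{Kt}, then \eqref{X} and $U_N\ge cN^\ga$, we find
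\begin{align*}
Z_{M_r,h}&\ge cN^{-(1+\ga)}\prod_{i=1}^r\Big(c\,(g_iN)^{-(1+\ga)}\sum_{a\in I_{j_i}}e^hS^{(a)}_{N,h}\Big)\\
&\ge cN^{-(1+\ga)}\prod_{i=1}^r\Big(c\,g_i^{-(1+\ga)}e^{hU_N/8}\Big).
\end{align*}
Since $\bbE[\log g_1]\le\log2$, the law of large numbers yields $\tf(\gb,h)\ge\frac q{24N}(hU_N-C)$. We conclude using $q\ge1/2$ and $\tf\ge0$.
\end{proof}

\subsection{The upper bound on the shift}

For $\ga>1$ this bound is already in \cite{LS}, and we recall why. By convexity, $\tf(\gb,h)\ge\tf(0,h+\bbE[\log(1+\gb\go_1)])$, see \cite[Proposition 5.1]{G}. Hence, for $\gb\le1/2$,
\[
h_c(\gb)\le\bbE[\gb\go_1-\log(1+\gb\go_1)]\le C\,\bbE[\min(\gb^2\go_1^2,\gb|\go_1|)]\le C\gb^\gamma .
\]

For $\ga<1$ we truncate the environment at the level $N^{1/\gamma}$ used in \cite{LS}. Note that $\ga/\nu=\gamma^{-1}-1+\ga$. For a small constant $c_0$ and small $\gb$, set
\[
N:=\lfloor(c_0/\gb)^{\nu/\ga}\rfloor,\qquad \mu:=\bbE[(\go_1-N^{1/\gamma})_+],\qquad
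\go'_n:=\frac{\min(\go_n,N^{1/\gamma})+\mu}{1-\gb\mu}.
\]
We have $\mu\le1$ by \eqref{centered}, and $\gb\mu\le C\gb N^{1/\gamma-1}\le CN^{-\ga}$ by \eqref{tail}. The environment $\go'$ satisfies \eqref{centered}, and $1+\gb\go_n\ge(1-\gb\mu)(1+\gb\go'_n)$. Writing $h_c'(\gb)$ for its critical point, we get
\[
h_c(\gb)\le h'_c(\gb)-\log(1-\gb\mu)\le h'_c(\gb)+CN^{-\ga}.
\]
Fix $p\in(\gamma,2]$ with $p(1-\ga)<1$. By \eqref{tail} and \eqref{renewal}, with constants that do not depend on $c_0$,
\[
\gb^p\|\go_1'\|_p^p\sum_{n=1}^Nu(n)^p\le C\gb^pN^{p/\gamma-1}N^{1-p(1-\ga)}=C(\gb N^{\ga/\nu})^p\le Cc_0^p .
\]
So $\go'$ satisfies \eqref{small} if $c_0$ is small, and Lemma \ref{lem:nolog} gives $h'_c(\gb)\le C/U_N\le CN^{-\ga}$. Altogether $h_c(\gb)\le CN^{-\ga}\le C\gb^\nu$. \qed

\end{document}
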